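\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ain}{a_{\mathrm{in}}}
\newcommand{\aout}{a_{\mathrm{out}}}
\newcommand{\Nout}{\mathcal N}
\newcommand{\Nh}{\mathcal N_{\mathrm h}}

\begin{document}
\title{Dressed Rephasing for Noiseless Quantum Memories\\ at Any Cooperativity and Any Coupling Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An echo memory in a resonator reaches unit efficiency at cooperativity $C=1$, which is also the oscillation threshold of the inverted ensemble. Hanamura \textit{et al.} recently showed that adiabatic pulses silence the noisy first echo when the light--matter coupling is inhomogeneous. Their noise formula holds for $C<1$, diverges at $C=1$, and gives no suppression for homogeneous coupling. Here we remove both restrictions. We extend their waveguide model to arbitrary drives and rephase the ensemble in a dressed state, with the drive left on. Within the Holstein--Primakoff approximation, and retaining resonator back-action during the pulse, we prove that the added noise tends to zero at strong drive for every cooperativity and every coupling distribution. The efficiency approaches its ideal value, and the resonator is never tuned. For homogeneous coupling at $C=1$, the leading noise is $(3\sqrt3/2)(\kappa/\Omega)^2$ photons, where $\kappa$ is the resonator linewidth and $\Omega$ the Rabi frequency. A sum rule shows that no drive with vanishing loss beats this $\Omega^{-2}$ law for homogeneous coupling, whereas a continuous coupling distribution does beat it. Inhomogeneity therefore affects how fast the noise vanishes, but is not needed for it to vanish.
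\end{abstract}
\maketitle

\section{Introduction}
Inhomogeneously broadened ensembles of two-level systems (TLSs) can store many modes of light, which makes them attractive memories for quantum networks~\cite{Kimble}. In a resonator, a narrowband signal is absorbed completely when the cooperativity $C$ equals one~\cite{AfzeliusSimon}. Retrieval by spin echo requires a period of population inversion. During that period the ensemble amplifies vacuum fluctuations, and for $C\geq1$ it has no stable steady state~\cite{JM2012}.

The usual remedy is to silence the echo that forms during inversion. This can be done by phase mismatch~\cite{Damon}, by field gradients~\cite{McAuslan}, or by detuning a tunable resonator~\cite{Afzelius2013,Julsgaard2013,JM2013}. Light shifts have also been considered~\cite{Chaneliere,Ham,Bartholomew}. In the experiments of Refs.~\cite{Chaneliere,Bartholomew}, they act through their variation across the sample.

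The work closest to ours is that of Hanamura \textit{et al.}~\cite{Hanamura}, who described the dark modes of the ensemble as a waveguide. They showed that adiabatic rapid passage (ARP) silences the echo only through coupling inhomogeneity, which explains the observations of Ref.~\cite{OSullivan}. This mechanism needs no extra hardware, but it does nothing for uniform coupling and leaves the threshold at $C=1$ in place. Both limitations are relevant to experiment: impedance matching has recently been reached in a dielectric resonator with uniform coupling~\cite{Couillard}.

In this work, we show that a drive applied through the resonator port overcomes both limitations. We call the method \textit{dressed rephasing}. The ensemble is carried into a partially inverted dressed state and kept there until the dephasing has been reversed. Its fluctuations then couple to light only at sidebands far from the resonator frequency. We prove that the added noise $\Nout$ can be made arbitrarily small for every $C$ and every coupling distribution, while the efficiency $\eta$ approaches the ideal echo-memory value. For homogeneous coupling and a narrowband signal, the optimized strong-drive result is
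\begin{equation}\label{eq:headline}
\eta\simeq\left[\frac{4C}{(1+C)^2}\right]^2,\qquad
\Nout\simeq\frac{6\sqrt3\,C^2}{(1+C)^2}\,\frac{\kappa^2}{\Omega^2}.
\end{equation}
We also prove a lower bound, valid for arbitrary drive waveforms, which shows that the exponent in Eq.~\eqref{eq:headline} is optimal.

The decoupling of a strongly driven atom from a cavity was predicted by Lewenstein, Mossberg, and Glauber~\cite{Lewenstein} and observed by Lange and Walther~\cite{Lange}. Continuous driving has also been proposed to protect ensemble memories from dephasing~\cite{Cai}. Our contribution is to combine this decoupling with rephasing, to derive the resulting quantum channel at any cooperativity, and to establish its optimality.

\section{Noise in echo-based memories}
We first recall the benchmark. In the revival-of-silenced-echo (ROSE) protocol~\cite{Damon}, one $\pi$-pulse inverts the ensemble and a second returns it to the ground state before retrieval. For a coherent input, we write the output noise as $\langle\Delta x^2\rangle+\langle\Delta p^2\rangle=1+2\Nout$. For ROSE with ARP pulses, Ref.~\cite{Hanamura} finds
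\begin{equation}\label{eq:benchmark}
\Nout=F^2\left(\frac{4C}{1-C^2}\right)^2,\qquad C<1,
\end{equation}
for a Lorentzian line in the stationary narrowband limit. The silencing factor $F$ is the overlap of the stored coupling profile with the bright profile after the first pulse. It equals one for homogeneous coupling.

Even when $F$ is small, the ensemble produces amplified spontaneous emission (ASE) of $4C/(1-C)^2$ photons per resonant mode~\cite{Hanamura}. Equation~\eqref{eq:benchmark} assumes that the stored excitation does not meet the resonator while a pulse is on. Our protocol operates where that assumption fails, so we need a model that remains valid during the drive.

\section{Driven waveguide model}
\subsection{Physical system}
We use the Tavis--Cummings model of Ref.~\cite{Hanamura}, with the resonator at the line center,
\begin{equation}
H=\sum_{j=1}^N\left[\frac{\omega_j}{2}\sigma_j^z+g_j\left(a^\dagger\sigma_j^-+a\,\sigma_j^+\right)\right].
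\end{equation}
The resonator decays at rate $\kappa$ into one port, with $\aout=\ain-\sqrt\kappa\,a$~\cite{Gardiner}. The couplings $g>0$ and detunings $\omega$ are independent, with distributions $\rho(g)$ and $n(\omega)$. The distribution $\rho$ has finite mean square $\bar g^2$ and may be a delta function. We take $n$ bounded, even, and Lipschitz near zero, and define
\begin{equation}
G=\sqrt N\,\bar g,\qquad C=\frac{2\pi G^2n(0)}{\kappa},\qquad
dm=\frac{g^2}{\bar g^2}\rho(g)n(\omega)\,dg\,d\omega .
\end{equation}
For a Lorentzian of full width $\Gamma$, this gives $C=4G^2/(\kappa\Gamma)$. Mode functions carry the inner product $\ip{x}{y}=\int dm\,x^*y$. We call the ensemble \textit{bounded} if $|\omega|\leq W$ and $0<g_1\leq g\leq g_2$ on the support of $m$.

The signal is written at $t<0$, held during $0\leq t\leq T$, and read at $t>T$. A classical intracavity control field $\alpha(t)$ is present only during the hold.

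\subsection{Fluctuations under an arbitrary drive}
Let $U$ be the propagator of one TLS in the field $\alpha$, and write $U|{\downarrow}\rangle=p|{\downarrow}\rangle+q|{\uparrow}\rangle$. Then
\begin{equation}\label{eq:pq}
i\dot p=-\frac\omega2p+g\alpha^*q,\qquad i\dot q=\frac\omega2q+g\alpha p,\qquad p(0)=1,\quad q(0)=0 .
\end{equation}
Since $U|{\uparrow}\rangle=-q^*|{\downarrow}\rangle+p^*|{\uparrow}\rangle$, we have exactly
\begin{equation}
U^\dagger\sigma^-U=P^*\sigma^--Q\,\sigma^+-p^*q\,\sigma^z,\qquad P=p^2,\quad Q=q^2,
\end{equation}
with $|P|+|Q|=1$. Any desired $\alpha$ is produced by the incident classical field
\begin{equation}\label{eq:incident}
\sqrt\kappa\,\alpha_{\mathrm{in}}=\dot\alpha+\frac\kappa2\alpha+i\sum_jg_jp_j^*q_j ,
\end{equation}
which compensates the resonator response and the mean polarization (compare Refs.~\cite{Julsgaard2013,JM2013}). We subtract these known classical parts from $a$, $\ain$, and $\aout$.

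In the frame defined by $U$, the mean state of each TLS is $|{\downarrow}\rangle$ at all times. We make the Holstein--Primakoff approximation~\cite{HP} in this frame. It is the standard large-$N$ limit at fixed $G$ and fixed Rabi frequencies~\cite{HeppLieb}. The bosonic field $b$ is defined by $G\ip{x}{b}=\sum_jg_jx_j^*\sigma_j^-$, so that $[\ip{x}{b},\ip{y}{b}^\dagger]=\ip{x}{y}$. The equations of motion are
\begin{subequations}\label{eq:model}
\begin{align}
\dot a&=-\frac\kappa2a-iG\ip{P}{b}+iG\ip{Q^*}{b^\dagger}+\sqrt\kappa\,\ain,\\
\dot b&=-iG\left(Pa-Qa^\dagger\right).
\end{align}
\end{subequations}
The cases $Q=0$ and $P=0$ are the beam-splitter and two-mode-squeezing regimes of Ref.~\cite{Hanamura}. All propositions below are statements about Eqs.~\eqref{eq:pq} and \eqref{eq:model}, with no further approximation.

\subsection{Noise of a stored mode}
To follow a stored mode through the hold, consider
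\begin{equation}
\mathcal O(t)=u^*a+\ip{x}{b}+w^*a^\dagger+\ip{y}{b^\dagger}.
\end{equation}
Substitution of Eq.~\eqref{eq:model} gives $\dot{\mathcal O}=\sqrt\kappa\,(u^*\ain+w^*\ain^\dagger)$, provided that $Z=(u,x,w,y)$ obeys
\begin{equation}\label{eq:adjoint}
\begin{aligned}
\dot u&=\tfrac\kappa2u-iG\ip{P}{x}-iG\ip{Q^*}{y},&\qquad \dot x&=-iG(Pu+Qw),\\
\dot w&=\tfrac\kappa2w+iG\ip{Q}{x}+iG\ip{P^*}{y},& \dot y&=iG(Q^*u+P^*w).
\end{aligned}
\end{equation}
For a normalized mode $x_0$, we solve backward from $Z(T)=(0,x_0,0,0)$ and obtain
\begin{equation}
\ip{x_0}{b(T)}=\mathcal O(0)+\sqrt\kappa\int_0^Tdt\,\left(u^*\ain+w^*\ain^\dagger\right).
\end{equation}
Writing is passive, so a coherent input leaves a coherent state at $t=0$. Only the creation operators then contribute noise. The \textit{hold noise} and the \textit{hold loss} through the port are
\begin{equation}\label{eq:holdnoise}
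\Nh=\kappa\int_0^T|w|^2dt+|w(0)|^2+\|y(0)\|^2,\qquad \ell=\kappa\int_0^T|u|^2dt .
\end{equation}

\subsection{Three-channel waveguide}
The overlap $\ip{Q}{x_0}$ is the echo dipole that drives the noise amplitude $w$. For homogeneous coupling, it obeys a conservation law. Define
\begin{equation}
(\psi_+,\psi_0,\psi_-)(\tau,t)=\int d\omega\,n(\omega)\,x_0(\omega)\,e^{-i\omega\tau}\left(p^{*2},\sqrt2\,p^*q^*,q^{*2}\right).
\end{equation}
Equation~\eqref{eq:pq} gives
\begin{equation}\label{eq:channels}
\begin{aligned}
(\partial_t-\partial_\tau)\psi_+&=i\sqrt2\,g\,\alpha\,\psi_0,\\
\partial_t\psi_0&=i\sqrt2\,g\,(\alpha^*\psi_++\alpha\,\psi_-),\\
(\partial_t+\partial_\tau)\psi_-&=i\sqrt2\,g\,\alpha^*\psi_0 .
\end{aligned}
\end{equation}
The channels $\psi_\pm$ correspond to the two propagation directions of Ref.~\cite{Hanamura}. The drive connects them through a stationary channel $\psi_0$. This is a continuum form of the phase graphs used in magnetic resonance~\cite{Hennig}.

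The resonator couples at $\tau=0$, where $\psi_+=\ip{P}{x_0}$ and $\psi_-=\ip{Q}{x_0}$. A written packet lies at $\tau<0$, and a packet ready to be read lies at $\tau>0$. The hold must therefore transport a positive weight
\begin{equation}
J=\int_0^\infty d\tau\left[|\psi(\tau,T)|^2-|\psi(\tau,0)|^2\right],\qquad |\psi|^2=|\psi_+|^2+|\psi_0|^2+|\psi_-|^2 .
\end{equation}
The drive terms in Eq.~\eqref{eq:channels} form an anti-Hermitian matrix, so $\partial_t|\psi|^2=\partial_\tau(|\psi_+|^2-|\psi_-|^2)$. Integrating over $\tau>0$ and over the hold proves the following identity for band-limited $x_0$. Both sides are continuous in $x_0$, so it holds for all modes.

\begin{proposition}[Echo sum rule]\label{prop:sum}
For homogeneous coupling, any drive, and any mode $x_0$,
\begin{equation}
\int_0^T|\ip{Q}{x_0}|^2dt=J+\int_0^T|\ip{P}{x_0}|^2dt\;\geq\;J .
\end{equation}
\end{proposition}

Reference~\cite{Hanamura} showed that an ARP pulse cannot reduce the echo energy for homogeneous coupling. Proposition~\ref{prop:sum} extends this conclusion to every waveform. It constrains only the dipole, however. The emitted field also depends on whether the dipole oscillates within the resonator bandwidth.

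\section{Noise floor for homogeneous coupling}
Let $\Omega=2g\sup_t|\alpha(t)|$ be the peak Rabi frequency. It limits how fast the echo dipole can oscillate, and hence how well the resonator can reject it. Appendix~\ref{app:floor} combines this observation with the sum rule to obtain the following bound.

\begin{proposition}[Noise floor]\label{prop:floor}
Consider a bounded ensemble with homogeneous coupling, at any cooperativity.
\begin{itemize}
\item[(i)] Every drive that transports a weight $J>0$ of a normalized mode satisfies
\begin{equation}\label{eq:floor}
\sqrt{\Nh}\left[\frac{W+\Omega/2}{G}\sqrt{\frac TJ}+\frac{\kappa}{2G}+GT\right]\geq\sqrt{\kappa J}-GT\sqrt\ell .
\end{equation}
\item[(ii)] At fixed $T$, every family of drives with $\Omega\to\infty$, $\ell\to0$, and $J\to J_0>0$ satisfies
\begin{equation}
\liminf\,\Omega^2\Nh\geq4\kappa G^2J_0^2/T .
\end{equation}
\end{itemize}
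\end{proposition}

No adiabaticity is assumed, so the bound also covers composite and numerically optimized pulses. We next construct pulses that attain its scaling.

\section{Dressed rephasing}
A \textit{lobe} of duration $T_1$ is a drive of the form
\begin{equation}\label{eq:lobe}
\alpha(t)=\lambda A(t)\exp\left[-i\lambda\int_0^t\Delta(t')\,dt'\right],
\end{equation}
where the dimensionless parameter $\lambda$ sets its strength. The profiles $A$ and $\Delta$ are real and smooth. We require $A>0$ inside the lobe, and $A=\dot A=0$ and $\Delta<0$ at both ends. The detuning $\Delta$ has finitely many zeros. A typical lobe switches on below the line, sweeps to a positive detuning, dwells there at constant amplitude, and then retraces its path.

A \textit{dressed pulse} consists of one lobe ($T=T_1$) or two ($T=2T_1$). The second lobe is the mirror image $\alpha(t)=-\alpha^*(t-T_1)$. It cancels the large coupling-dependent phase of the first, as is done for sequences of adiabatic pulses in Refs.~\cite{Conolly,Hanamura}.

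On the first lobe, define
\begin{equation}
E=\sqrt{4g^2A^2+\Delta^2},\qquad v=\frac\Delta E,\qquad S_\pm(t)=\int_0^t(E\pm\Delta)\,dt' .
\end{equation}
On the second lobe, repeat $E$ and $v$, and set $S_\pm(t)=S_+(T_1)-S_\pm(t-T_1)$. Let $D_t=\int_0^tv\,dt'$ and $D=D_T$. These quantities depend on $g$ but not on $\omega$. Appendix~\ref{app:adiabatic} shows that, for a bounded ensemble,
\begin{equation}\label{eq:PQ}
P=e^{i\lambda S_+}\left[\frac{1-v}{2}e^{-i\omega D_t}+O(\lambda^{-1})\right],\qquad
Q=e^{i\lambda S_-}\left[\frac{1+v}{2}e^{-i\omega D_t}+O(\lambda^{-1})\right].
\end{equation}

The packet thus moves along $\tau$ with velocity $v$, and it rephases whenever $v>0$. Meanwhile, the two couplings oscillate at the sideband frequencies $\lambda(E\pm\Delta)$. The conditions on the lobe keep $E-\Delta$ away from zero throughout the pulse, so the squeezing interaction is never resonant. In ordinary ROSE, by contrast, the drive is off during inversion and $E-\Delta=0$. Appendix~\ref{app:averaging} averages over these oscillations and proves the following statements.

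\begin{proposition}[Dressed rephasing]\label{prop:dressed}
Fix a bounded ensemble at any cooperativity, the profiles of a dressed pulse, and a mode $x_0$. As $\lambda\to\infty$:
\begin{itemize}
\item[(i)] The ensemble returns to its ground state, with $Q(T)=O(\lambda^{-4})$ and $P(T)=e^{i\lambda S_+(T)-i\omega D}+O(\lambda^{-1})$. For two lobes, $S_+(T)=0$.
\item[(ii)] The stored mode is preserved: $x(0)\to x_0$ and $\ell\to0$.
\item[(iii)] Its noise is
\begin{equation}\label{eq:noise}
\Nh=\frac{\kappa G^2}{\lambda^2}\int_0^Tdt\left|\int dm\,\frac{1+v}{2E(1-v)}\,e^{-i\lambda S_-+i\omega D_t}\,x_0\right|^2+o(\lambda^{-2}).
\end{equation}
\item[(iv)] The total number of ASE quanta, summed over all modes of the ensemble and the field, is $O(\lambda^{-2})$.
\end{itemize}
\end{proposition}

Statement (iv) has no counterpart in silencing by coupling inhomogeneity, which protects the stored mode but leaves the ASE unchanged.

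\section{Optimal noise and the role of inhomogeneous coupling}
For homogeneous coupling, write $\phi(\tau)=\psi_+(\tau,0)$ and $\Omega(t)=2g|\alpha(t)|$. Using $\lambda^2E^2(1-v^2)=\Omega(t)^2$, Eq.~\eqref{eq:noise} becomes
\begin{equation}\label{eq:homnoise}
\Nh=\kappa G^2\int_0^Tdt\,\frac{(1+v)^3}{4(1-v)}\,\frac{|\phi(-D_t)|^2}{\Omega(t)^2}+o(\lambda^{-2}).
\end{equation}
By Proposition~\ref{prop:dressed}(i), the transported weight tends to
\begin{equation}
J_0=\int_{-D}^0|\phi(\tau)|^2d\tau=\int_0^Tv\,|\phi(-D_t)|^2dt .
\end{equation}
A small $v$ keeps the packet at $\tau=0$ for a long time, while a large $v$ brings the sideband close to the resonator. The best compromise follows from
\begin{equation}
(1+v)^3-6\sqrt3\,v(1-v)=(v-2+\sqrt3)^2\,(v+7+4\sqrt3)\geq0\qquad(|v|\leq1).
\end{equation}
Together with $\Omega(t)\leq\Omega$, this bounds the integral in Eq.~\eqref{eq:homnoise} below by $(3\sqrt3/2)J_0/\Omega^2$.

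To approach equality, choose a dwell at $(A_0,\Delta_0)$ with $v=2-\sqrt3$. The drive detuning is then about $0.28\,\Omega$. Reach the dwell by raising $A$ to $A_0$ at $\Delta=-\Delta_0$ and then sweeping $\Delta$ to $\Delta_0$. Leave it by the reverse path. On this path $E-\Delta$ has a positive lower bound, and $|\phi|\leq1$. The contribution of the ramps to $\lim\Omega^2\Nh$ is therefore at most a constant times their duration.

Now suppose instead that $\rho$ is an ordinary density, with no singular part. For $0<t<T$, the derivative $\partial_gS_-$ is the integral of $4gA^2/E$ over $[0,t]$ on the first lobe, and over $[t-T_1,T_1]$ on the second. It is strictly positive. The Riemann--Lebesgue lemma then sends the inner integral in Eq.~\eqref{eq:noise} to zero, and dominated convergence does the same for the outer integral. We summarize the two cases.

\begin{proposition}[Optimal noise]\label{prop:optimal}
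Consider a bounded ensemble.
\begin{itemize}
\item[(i)] For homogeneous coupling and fixed $D>0$, the infimum of $\lim_{\lambda\to\infty}\Omega^2\Nh$ over dressed pulses is $(3\sqrt3/2)\kappa G^2J_0$. It is approached by a dwell at $v=2-\sqrt3$ with short ramps.
\item[(ii)] If $\rho$ is a density, every dressed pulse has $\Nh=o(\lambda^{-2})$.
\end{itemize}
\end{proposition}

Propositions~\ref{prop:floor} and \ref{prop:optimal} give a precise sense in which inhomogeneity is a resource. It permits a rate of noise suppression that no drive with vanishing loss can reach for homogeneous coupling.

\section{Memory protocol}
We now include writing and reading. For normalized temporal modes $f$ and $h$, supported before and after the hold, define
\begin{equation}
a_f=\int f^*\ain\,dt,\qquad a_h=\int h^*\aout\,dt,\qquad \mu=[a_h,a_f^\dagger],\qquad\eta=|\mu|^2 .
\end{equation}
The output noise is $\Nout=\langle\Delta a_h^\dagger\Delta a_h\rangle$ for a coherent input.

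By Proposition~\ref{prop:dressed}, a strong dressed pulse acts as if the coupling were switched off and the dephasing were reversed by a time $D$. The signal reappears with delay $T+D$. For homogeneous coupling, one lobe suffices, because $\lambda S_+(T)$ is a global phase.

For inhomogeneous coupling we use two lobes, and must also make $D(g)$ nearly independent of $g$. If the ramps last $T_r$ in total and the dwell has $\Delta_0>0$, then
\begin{equation}\label{eq:delay}
0\leq T-D(g)\leq2T_r+2Tg^2(A_0/\Delta_0)^2 .
\end{equation}
Here we used $1-v\leq2$ on the ramps and $1-(1+z^2)^{-1/2}\leq z^2/2$ in the dwell. The profiles can thus bring $D(g)$ arbitrarily close to $T$ before $\lambda$ is increased. Appendix~\ref{app:memory} completes the calculation and removes the restriction to bounded ensembles, which gives our main result.

\begin{proposition}[Noiseless memory]\label{prop:memory}
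Let $C>0$ be arbitrary.
\begin{itemize}
\item[(i)] For every coupling distribution, every line shape as specified above (including the Lorentzian), and every $\epsilon>0$, there are modes $f,h$ and a dressed pulse such that
\begin{equation}
\left|\eta-\left[\frac{4C}{(1+C)^2}\right]^2\right|<\epsilon,\qquad\Nout<\epsilon .
\end{equation}
\item[(ii)] For a bounded ensemble with fixed modes and profiles, $\Nout=O(\lambda^{-2})$. For two lobes, this improves to $o(\lambda^{-2})$ if $\rho$ is a density.
\item[(iii)] For a bounded ensemble with homogeneous coupling and the optimal dwell,
\begin{equation}
\eta\to\left[\frac{4C}{(1+C)^2}\right]^2,\qquad \frac{\Omega^2}{\kappa^2}\,\Nout\to\frac{6\sqrt3\,C^2}{(1+C)^2}.
\end{equation}
The limits are taken in the order of strong drive, short ramps, long delay $D$, and narrow signal bandwidth.
\end{itemize}
\end{proposition}

At $C=1$, statement (i) gives $\eta\to1$ and $\Nout\to0$ together. The commutator $[a_h,a_h^\dagger]=1$ then forces every other contribution to $a_h$ to vanish. The memory therefore approaches the identity channel on the chosen mode, up to a known phase.

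\section{Finite drive strength}
The preceding limits hold at fixed $T$. To estimate the drive needed in practice, we also solve a stationary dwell in the regime $\Gamma\ll\kappa,\Omega$, for a Lorentzian line and homogeneous coupling. This calculation uses adiabatic elimination and omits the ramps. None of the propositions relies on it.

The sideband frequencies are $\nu_\pm=\Omega\sqrt{(1\pm v)/(1\mp v)}$. The mode $B=\int dm\,e^{iv\omega t}b$ couples to its dark waveguide at rate $v\Gamma$, with $B_{\mathrm{out}}=B_{\mathrm{in}}-\sqrt{v\Gamma}B$. We eliminate the resonator from Eq.~\eqref{eq:model} using its susceptibilities $\chi_\pm=(\kappa/2-i\nu_\pm)^{-1}$, and drop terms rotating at $\nu_++\nu_-$. This gives
\begin{equation}
\dot B=-\frac{v\Gamma}{2}(1+C_+-C_-)B+\sqrt{v\Gamma}B_{\mathrm{in}}
-\frac{iG\sqrt\kappa}{2}\left[(1-v)\chi_+e^{i\nu_+t}\ain-(1+v)\chi_-e^{i\nu_-t}\ain^\dagger\right],
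\end{equation}
with
\begin{equation}
C_\pm=\frac{(1\mp v)^2}{4v}\,\frac{C}{1-2i\nu_\pm/\kappa}.
\end{equation}
The dwell is stable if $\mathrm{Re}(1+C_+-C_-)>0$. For a narrowband packet we set $\dot B=0$. The coefficient of $\ain^\dagger$ in $B_{\mathrm{out}}$ then yields
\begin{equation}\label{eq:finite}
\Nh=\frac{4\,\mathrm{Re}\,C_-}{|1+C_+-C_-|^2},\qquad \Nout=\frac{4C}{(1+C)^2}\,\Nh .
\end{equation}
For an undriven inverted ensemble, $C_+=0$ and $C_-=C$, and we recover Eq.~\eqref{eq:benchmark} with $F=1$. For large $\Omega$ and $v=2-\sqrt3$, we recover Eq.~\eqref{eq:headline}. At $C=1$,
\begin{equation}
\mathrm{Re}(1+C_+-C_-)=\frac{(1-v^2)\Omega^2}{v}\left[\frac1{\kappa^2+4\nu_-^2}-\frac1{\kappa^2+4\nu_+^2}\right]>0 ,
\end{equation}
so every dwell with $0<v<1$ stabilizes the impedance-matched ensemble in this regime. At $C=1$ and the optimal $v$, Eq.~\eqref{eq:finite} gives $\Nout\approx0.16$ for $\Omega=4\kappa$ and $\Nout\approx0.0065$ for $\Omega=20\kappa$. The first ratio is the one used for the ARP pulses of Ref.~\cite{Hanamura}.

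\section{Conclusion and Discussion}
We have shown that an echo memory in a fixed-frequency resonator can approach unit efficiency and zero added noise without coupling inhomogeneity. Keeping the drive on during rephasing suppresses both the first echo and the ASE, at any cooperativity. For homogeneous coupling the optimal noise scales as $\Omega^{-2}$, and a continuous coupling distribution improves on this rate.

The method is most useful when the coupling is nearly uniform or when $C$ is near or above one. For broad coupling distributions well below threshold, the factor $F$ in Eq.~\eqref{eq:benchmark} can already be very small. The cost of dressed rephasing is a strong detuned drive throughout the hold, which must be stable enough to preserve the dressed phase. We have not included technical drive noise, single-TLS relaxation, internal resonator loss, or finite-$N$ corrections. All results are analytical and have not been tested by simulation or experiment.

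Two theoretical questions remain. The error terms in Proposition~\ref{prop:dressed} are not shown to be uniform in the storage time, although the stationary result \eqref{eq:finite} is independent of it. Also, the constant $3\sqrt3/2$ is proved optimal only among dressed pulses. For arbitrary drives, Proposition~\ref{prop:floor} fixes the exponent but leaves room for a smaller constant.

\appendix
\section{Noise floor}\label{app:floor}
This appendix proves Proposition~\ref{prop:floor}. Let $\|\cdot\|_2$ denote the $L^2$ norm on $[0,T]$, and set $e(t)=\ip{Q}{x_0}$. Proposition~\ref{prop:sum} gives $\|e\|_2^2\geq J$. Equation~\eqref{eq:pq} and $|pq|\leq1/2$ give $|\dot Q|\leq W+\Omega/2$, so
\begin{equation}
\|\dot e\|_2\leq\sqrt T\,(W+\Omega/2).
\end{equation}
The equation for $w$ reads
\begin{equation}\label{eq:wfloor}
\dot w-\frac\kappa2w=iG(e+r),\qquad r=\ip{Q}{x-x_0}+\ip{P^*}{y}.
\end{equation}
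Since $|P|^2+|Q|^2\leq1$, we have $|r|\leq\|(x-x_0,y)\|$ and $\|(\dot x,\dot y)\|\leq G(|u|+|w|)$. Integrating back from $T$ and using Eq.~\eqref{eq:holdnoise} with the Cauchy--Schwarz inequality gives
\begin{equation}
\|r\|_2\leq\frac{GT}{\sqrt\kappa}\left(\sqrt\ell+\sqrt{\Nh}\right).
\end{equation}
Multiply Eq.~\eqref{eq:wfloor} by $e^*$ and integrate by parts. The boundary terms vanish because $e(0)=0$ and $w(T)=0$. Hence
\begin{equation}
G\|e\|_2^2\leq\left(\|\dot e\|_2+\frac\kappa2\|e\|_2\right)\|w\|_2+G\|e\|_2\|r\|_2 .
\end{equation}
Divide by $G\|e\|_2$, and insert the preceding bounds and $\|w\|_2\leq\sqrt{\Nh/\kappa}$. This gives Eq.~\eqref{eq:floor}. Statement (ii) follows by taking the limit.

\section{Adiabatic following}\label{app:adiabatic}
Here we prove Eq.~\eqref{eq:PQ} and Proposition~\ref{prop:dressed}(i). We also show that the remainders in Eq.~\eqref{eq:PQ} have time derivatives of order $\lambda^{-1}$. All estimates are uniform in $t$, $g$, and $\omega$.

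On the first lobe, set $\varphi=\lambda\int_0^t\Delta\,dt'$, and define $\mathcal E>0$ and $\theta$ by
\begin{equation}
\mathcal E\cos\theta=\omega-\lambda\Delta,\qquad\mathcal E\sin\theta=2g\lambda A .
\end{equation}
The function $E$ has a positive minimum. Consequently, $\mathcal E=\lambda E-\omega v+O(\lambda^{-1})$ and $\cos\theta=-v+O(\lambda^{-1})$, and these expansions may be differentiated in time. The derivatives of $\theta$ are bounded. For large $\lambda$, $\theta=\dot\theta=0$ at both ends.

With $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$, substitute
\begin{equation}\label{eq:ansatz}
p=\xi\,(c+\beta s)\,e^{i\varphi/2},\qquad q=\xi\,(-s+\beta c)\,e^{-i\varphi/2}
\end{equation}
into Eq.~\eqref{eq:pq}. The result is
\begin{equation}
\dot\xi=\tfrac12(i\mathcal E-\dot\theta\beta)\,\xi,\qquad\dot\beta=-i\mathcal E\beta+\tfrac12\dot\theta(1+\beta^2),\qquad\xi(0)=1,\quad\beta(0)=0 .
\end{equation}
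Let $\beta_1=\dot\theta/(2i\mathcal E)$, which is $O(\lambda^{-1})$ and vanishes at both ends. Then
\begin{equation}
\beta(t)-\beta_1(t)=\int_0^tdt'\,e^{-i\int_{t'}^t\mathcal E}\left(\tfrac12\dot\theta\beta^2-\dot\beta_1\right).
\end{equation}
One integration by parts shows that the term containing $\dot\beta_1$ is $O(\lambda^{-2})$. Thus $M(t)=\sup_{t'\leq t}|\beta(t')|$ obeys $M\leq K/\lambda+KM^2$, with $K$ independent of $\lambda$. Since $M$ is continuous and starts at zero, $M=O(\lambda^{-1})$. It follows that
\begin{equation}
\beta-\beta_1=O(\lambda^{-2}),\qquad\dot\beta=-i\mathcal E(\beta-\beta_1)+\tfrac12\dot\theta\beta^2=O(\lambda^{-1}).
\end{equation}
Squaring Eq.~\eqref{eq:ansatz}, with $\xi^2=\exp\int_0^t(i\mathcal E-\dot\theta\beta)\,dt'$, gives Eq.~\eqref{eq:PQ} and the derivative estimate. At the end of the lobe $s=\beta_1=0$, so $q(T_1)=O(\lambda^{-2})$.

For the second lobe, complex conjugation of Eq.~\eqref{eq:pq} shows that the drive $-\alpha^*$ has the solution $(p^*,q^*)$ evaluated at $-\omega$. Therefore
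\begin{equation}
(p,q)(\omega,t)=p(\omega,T_1)\,(p^*,q^*)(-\omega,t-T_1)+O(\lambda^{-2}).
\end{equation}
The remainder itself solves Eq.~\eqref{eq:pq}, so its derivative is $O(\lambda^{-1})$. This proves the same estimates on the second lobe, and $S_+(T)=0$ follows from the definition of $S_+$.

\section{Averaging over the sidebands}\label{app:averaging}
This appendix proves Proposition~\ref{prop:dressed}(ii)--(iv). For later use we allow terminal data $Z(T)=(u_0,x_0,0,0)$. The coefficients of Eq.~\eqref{eq:adjoint} are bounded independently of the drive. By Gr\"onwall's inequality, $Z$ and $\dot Z$ are bounded uniformly in $\lambda$.

\subsection{Oscillatory coefficients}
Call a uniformly bounded family of operators $K_\lambda(t)$ \textit{null} if $\sup_t\|\int_t^TK_\lambda\,dt'\|\to0$. We use two facts.

First, suppose that $K_\lambda$ has a kernel $k\,e^{i\lambda S}+O(\lambda^{-1})$ depending on one or two TLS labels. Let $k$ be bounded, let $k$ and $S$ be piecewise smooth in time, and let $\dot S$ have finitely many zeros for each value of the labels. Then $K_\lambda$ is null. Indeed, for fixed labels one removes short intervals around the zeros and integrates by parts on the rest. Dominated convergence over the labels then gives convergence in Hilbert--Schmidt norm.

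Second, if $K_\lambda$ is null, integration by parts gives $\int_t^TK_\lambda Z\,dt'\to0$ uniformly. Suppose that $\dot Y=L_\lambda Y+K_\lambda Z+o(1)$, with $L_\lambda$ uniformly bounded and $Y(T)\to0$. Gr\"onwall's inequality, applied to the integral equation, then gives $Y\to0$ uniformly.

By Eq.~\eqref{eq:PQ}, both $P$ and $Q$ are null, since $E\pm\Delta>0$ inside each lobe. Thus, uniformly in time,
\begin{equation}\label{eq:normal}
x(t)\to x_0,\qquad u(t)\to e^{-\kappa(T-t)/2}u_0 .
\end{equation}
Setting $u_0=0$ proves statement (ii).

\subsection{Leading noise}
Since $|\dot S_-|$ has a positive minimum, we can define on each lobe
\begin{equation}
R=\frac{Q}{i\lambda\dot S_-},\qquad V=\dot R-Q,\qquad\tilde w=w-iG\ip{R}{x},\qquad\tilde y=y-iGR^*u .
\end{equation}
By Appendix~\ref{app:adiabatic}, $\lambda R$ and $\lambda V$ have the form $k\,e^{i\lambda S_-}+O(\lambda^{-1})$. Also $R(0)=0$, and $R=O(\lambda^{-5})$ at the other lobe ends. The terminal values of $\tilde w$ and $\tilde y$, and their jumps between lobes, are therefore $O(\lambda^{-5})$. Equation~\eqref{eq:adjoint} gives
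\begin{equation}\label{eq:tilde}
\dot{\tilde w}=\frac\kappa2\tilde w+iG\ip{P^*}{\tilde y}+\Phi_w,\qquad\dot{\tilde y}=iGP^*\tilde w+\Phi_y,
\end{equation}
where
\begin{align}
\Phi_w&=iG\ip{\tfrac\kappa2R-V}{x}-2G^2\ip{R}{P}\,u-G^2\ip{R}{Q}\,w,\\
\Phi_y&=-iG\left(\tfrac\kappa2R+V\right)^*u-G^2\left[P^*\ip{R}{x}+R^*\ip{P}{x}+R^*\ip{Q^*}{y}\right].
\end{align}
Both sources are $O(\lambda^{-1})$. Hence $\tilde w$, $\tilde y$, $w$, and $y$ are $O(\lambda^{-1})$, and the source terms containing $w$ or $y$ are in fact $O(\lambda^{-2})$.

After multiplication by $\lambda$, every remaining coefficient is null. Up to a sign, its phase derivative is one of the following:
\begin{itemize}
\item $E-\Delta$, for the terms containing only $R$ or $V$;
\item $2\Delta$, for $\ip{R}{P}$;
\item $E(g)+E(g')$, for $P^*\ip{R}{\cdot}$ and $R^*\ip{P}{\cdot}$.
\end{itemize}
Each has at most finitely many zeros. Applying the second fact to $Y=\lambda(\tilde w,\tilde y)$ gives $\tilde w,\tilde y=o(\lambda^{-1})$. With Eq.~\eqref{eq:normal}, we obtain
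\begin{equation}
w(t)=iG\ip{R(t)}{x_0}+o(\lambda^{-1}),\qquad |w(0)|+\|y(0)\|=o(\lambda^{-1}).
\end{equation}
Substitution into Eq.~\eqref{eq:holdnoise} proves Eq.~\eqref{eq:noise}, for any $u_0$.

\subsection{Total emission}
Starting from vacuum, the number of quanta in the ensemble and resonator at time $t$ is the sum of Eq.~\eqref{eq:holdnoise}, with $T$ replaced by $t$, over an orthonormal basis of terminal data $(u_0,x_0)$. This sum is the squared Hilbert--Schmidt norm of the map from terminal data to noise amplitudes.

The maps $Z\mapsto(\Phi_w,\Phi_y)$ and $Z\mapsto(w-\tilde w,y-\tilde y)$ have rank at most four and norm $O(\lambda^{-1})$. Their Hilbert--Schmidt norms are thus $O(\lambda^{-1})$. The propagator of $Z$ is bounded, so Gr\"onwall's inequality applies to Eq.~\eqref{eq:tilde} in this norm. The sum is therefore $O(\lambda^{-2})$, uniformly in $t\leq T$. The same holds for the emitted photon number $\kappa\int_0^T\langle a^\dagger a\rangle dt$, which proves statement (iv).

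\section{Writing and reading}\label{app:memory}
This appendix proves Proposition~\ref{prop:memory}. We take $f$ and $h$ bounded and compactly supported.

\subsection{Reduction to a passive memory}
Add the source $\sqrt\kappa\,h$ to the equation for $\dot u$ in Eq.~\eqref{eq:adjoint}, and set $Z=0$ after the support of $h$. Then $\dot{\mathcal O}$ acquires the term $\sqrt\kappa\,h^*a$, and
\begin{equation}
a_h=\mathcal O(T)+\int_T^\infty dt\left[(h+\sqrt\kappa\,u)^*\ain+\sqrt\kappa\,w^*\ain^\dagger\right].
\end{equation}
For a bounded ensemble, $Q=O(\lambda^{-4})$ during reading, so $w,y=O(\lambda^{-4})$ there. We have $P(t)=P(T)e^{i\omega(t-T)}$. For two lobes, or for homogeneous coupling, Proposition~\ref{prop:dressed}(i) shows that $u(T)$ and $x(T)$ converge, the latter up to a global phase.

Appendix~\ref{app:averaging} applies to these terminal data by linearity. It shows that $\Nout$ is given by Eq.~\eqref{eq:noise} with $x_0=\lim x(T)$, which need not be normalized. The bound $O(\lambda^{-2})$ is uniform over bounded terminal data, so it holds for every dressed pulse. Together with Proposition~\ref{prop:optimal}(ii), this proves statement (ii).

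By Eq.~\eqref{eq:normal}, $\mu$ approaches its value in a passive \textit{reference memory}. This memory has $Q=0$ and, apart from the global phase in the last line,
\begin{equation}
P(t)=\begin{cases}e^{i\omega t},&t<0,\\0,&0<t<T,\\e^{i\omega[t-T-D(g)]},&t>T.\end{cases}
\end{equation}

For an unbounded ensemble, set $P$ and $Q$ to zero outside a bounded subensemble whose complement has $m$-measure $\delta$. This changes the coefficients of Eq.~\eqref{eq:adjoint} by $O(G\sqrt\delta)$ in operator norm, for every drive. By Gr\"onwall's inequality, $\mu$ and $\sqrt{\Nout}$ change by $O(\sqrt\delta)$, uniformly in $\lambda$. The same is true of the reference memory. Taking $\lambda\to\infty$ and then $\delta\to0$ shows that $\Nout\to0$ and that $\mu$ again approaches its reference value.

\subsection{Efficiency of the reference memory}
The remaining step is the usual impedance-matching calculation~\cite{AfzeliusSimon,Afzelius2013}. Let $D$ be constant, and choose $f(t)=f_0(t+D/2)$ and $h(t)=f(t-T-D)$. Write $\hat f(\nu)=(2\pi)^{-1/2}\int e^{i\nu t}f(t)\,dt$, and define
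\begin{equation}
d(\nu)=\frac\kappa2-i\nu+G^2\int\frac{n(\omega)\,d\omega}{0^+-i(\nu-\omega)},\qquad
\mathcal T(\omega)=\frac{G\sqrt{2\pi\kappa\,n(\omega)}}{d(\omega)} .
\end{equation}
Since $\mathrm{Re}\,d=\kappa/2+\pi G^2n$, we have $|\mathcal T|\leq1$. Our assumptions on $n$ make $d$ continuous at zero, with $d(0)=\kappa(1+C)/2$. Hence $\mathcal T(0)^2=4C/(1+C)^2$.

Extend the writing dynamics to all later times, and the reading dynamics to all earlier times. Let $(a_1,b_1)$ be the mean response to the input $f$. Eliminating $b_1$ and $x$ gives $\hat a_1=\sqrt\kappa\hat f/d$ and $\hat u=-\sqrt\kappa\hat h/d^*$. Both $a_1$ and $u$ are square integrable with bounded derivatives, so $a_1(0),u(T)\to0$ as $D\to\infty$. Integrating the equations for $b_1$ and $x$ gives, in $L^2(m)$,
\begin{equation}
b_1(0)=-iG\sqrt{2\pi\kappa}\,\frac{\hat f}{d}+o(1),\qquad x(T)=-iG\sqrt{2\pi\kappa}\,\frac{\hat f}{d^*}+o(1).
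\end{equation}
The errors are Fourier transforms of the tails of $a_1$ and $u$. They vanish by Plancherel's theorem, since $n$ is bounded. Therefore
\begin{equation}\label{eq:mu}
\mu=u^*(0)\,a_1(0)+\ip{x(0)}{b_1(0)}\to\int d\omega\,\mathcal T(\omega)^2|\hat f_0(\omega)|^2 ,
\end{equation}
which tends to $4C/(1+C)^2$ for narrowband $f_0$.

To prove statement (i), first choose $f_0$ narrowband, and then choose $T$ large enough for Eq.~\eqref{eq:mu} to be accurate with $D=T$. Next choose two-lobe profiles using Eq.~\eqref{eq:delay}. As $T_r$ and $A_0/\Delta_0$ tend to zero, $e^{-i\omega D(g)}\to e^{-i\omega T}$ in $L^2(m)$ by dominated convergence, so the reference value of $\mu$ changes arbitrarily little. Finally take $\lambda$ large.

For statement (iii), use $x_0=x(T)$. Up to an error vanishing in $L^2$, the packet $\phi$ is a fixed square-integrable function translated to $\tau=-D/2$. As $D\to\infty$, Plancherel's theorem gives
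\begin{equation}
J_0\to2\pi\int d\omega\,n(\omega)|\mathcal T(\omega)|^2|\hat f_0(\omega)|^2 .
\end{equation}
For narrowband $f_0$, it follows that $\kappa G^2J_0\to4C^2\kappa^2/(1+C)^2$. Multiplying by the constant $3\sqrt3/2$ from Proposition~\ref{prop:optimal}(i) completes the proof.

\end{document}
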